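\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\als{\alpha_{\rm s}}
\def\lQ{\Lambda_{\rm QCD}}
\newcommand{\nn}{\nonumber}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}
\title{The Heavy Quarkonium Spectrum at Order $m\als^6\ln\als$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all logarithmic terms of the fourth-order (N$^4$LO) correction to the energy levels of an equal-mass heavy quarkonium with $\lQ\ll m\als^2$. The coefficients of $m\als^6\ln^2\als$ and $m\als^6\ln\als$ are given for arbitrary quantum numbers. They are in closed form, apart from the Bethe logarithm that already occurs at third order. For $S$ waves, including the ground state, the single logarithm had been known only in part. We obtain it from the mass dependence of the two-loop Hamiltonian and from the two-loop ultrasoft self-energy, without computing any divergent bound-state matrix element.
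\end{abstract}

\section{Introduction}

A weakly coupled quark--antiquark bound state involves three scales: the quark mass $m$ (hard), the momentum $m\als$ (soft) and the binding energy $m\als^2$ (ultrasoft, US). Removing the first from QCD leads to NRQCD \cite{NRQCD}, and removing the second leads to potential NRQCD (pNRQCD) \cite{pNRQCD}. The ratios of these scales show up in the energy levels as powers of $\ln\als$. The first such term, of order $m\als^5\ln\als$, was computed for all states by Brambilla, Pineda, Soto and Vairo \cite{BPSV}.

The whole $O(m\als^5)$, or N$^3$LO, spectrum has since been obtained \cite{KP,KPSS,N3LO}. The series $m\als^{4+k}\ln^k\als$ has been summed \cite{NNLL}, which fixes the double logarithm at $O(m\als^6)$. The single logarithm at this order belongs to the next series, $m\als^{5+k}\ln^k\als$ (N$^3$LL), whose status is as follows.
\begin{itemize}
\item States with $l\neq0$ have been treated in Refs.~\cite{Pineda11,PPS}. The $P$-wave hyperfine splitting is even known completely at N$^4$LO \cite{EMPP}.
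\item For spin-averaged $S$ waves the closest work is that of Anzai, Moreno and Pineda \cite{AMP}. Their result lacks part of the two-loop soft running of the contact potential, and the missing part contributes at order $m\als^6\ln\als$.
\item The $S$-wave hyperfine splitting was computed in Ref.~\cite{HFS}. Corrections to the potentials used there have recently been reported \cite{EMPP}, with their effect on the splitting left for future work.
\end{itemize}
To our knowledge, therefore, the $m\als^6\ln\als$ term has not been given completely for any $S$ state.

Here we compute it for all states. The result is Eqs.~(\ref{main})--(\ref{C}). Instead of constructing the soft and potential anomalous dimensions separately, we follow the dependence on the two outer scales, as Ref.~\cite{BPSV} did one order lower. We take two multiloop results from the literature. One is the two-loop Hamiltonian of Mishima, Sumino and Takaura \cite{MST}, with its annihilation part \cite{SU}. The other is the two-loop US self-energy given by Pineda \cite{Pineda11}, which builds on Refs.~\cite{EJ,BGSV}. Our contribution is to show that these fix every logarithm at N$^4$LO, although the N$^4$LO Hamiltonian is still incomplete, and to carry out the bound-state calculation.

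Sections 2 and 3 identify where the hard and the US scale enter. Section 4 gives the logarithmic part of the matching coefficients and checks it. Section 5 states and derives the spectrum, and section 6 contains the conclusions.

\section{NRQCD}

We consider a quark and an antiquark of the same flavour with pole mass $m$. There are $n_l$ massless flavours and $n_h$ flavours of mass $m$ (in practice $n_h=1$). We set $T_F=1/2$, denote by $\als$ the $\overline{\rm MS}$ coupling with $n_l$ flavours, and define
\begin{equation}
a=\frac{\als}{4\pi},\qquad \beta_0=\frac{11}{3}C_A-\frac23n_l,\qquad a_1=\frac{31}{9}C_A-\frac{10}{9}n_l .
\end{equation}

In $4-2\epsilon$ dimensions each hard loop carries a factor $(\mu/m)^{2\epsilon}$ \cite{BS}. To follow these factors we rename the mass in them $m_h$, and keep $m$ in the integer powers. All dependence on $m_h$ then sits in the matching coefficients of NRQCD.

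The static and kinetic terms of the NRQCD Lagrangian have no such dependence, by gauge and Lorentz invariance. Heavy-quark loops in the dimension-four gluon term are absorbed into $\als$ by the decoupling relation, taken in $4-2\epsilon$ dimensions as in Ref.~\cite{MST}. What remains is the chromomagnetic coefficient $c_F$ and the coefficients of operators of order $1/m^2$ and higher.

A single chromomagnetic vertex gives no potential at order $1/m$. Hence the static and $1/m$ potentials are independent of $m_h$ to all orders, and so are the spin-independent, momentum-dependent $1/m^2$ potentials. This is explicit in their Wilson-loop representation \cite{Wilson}.

\section{pNRQCD}

In pNRQCD the pair is described by a singlet and an octet field, with Hamiltonians $h_s$ and $h_o$. They are coupled by the dipole vertex $V_A\,{\bf r}\cdot g{\bf E}$, where $V_A=1+O(\als^2)$ \cite{BGSV}. For a level with principal quantum number $n$ we define
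\begin{equation}
\nu=\frac{mC_F\als}{n},\qquad E_n=-\frac{\nu^2}{4m},\qquad L_n=\ln\frac{m}{\nu}=\ln\frac{n}{C_F\als}.
\label{scales}
\end{equation}
Unless an argument is shown, $\als=\als(\nu)$, and we choose $\mu=\nu$.

{\it 1) Static potentials.} With $\lambda=\ln\nu r+\gamma_E$ and $\eta=2\beta_0a$, the one-loop potentials can be written as
\begin{equation}
V_s=-\frac{C_F\als}{r}(1+aa_1)\,e^{\eta\lambda},\qquad U\equiv V_o-V_s=-\frac{C_A}{2C_F}V_s ,
\label{static}
\end{equation}
up to terms of order $\als^3$.

{\it 2) Higher-order potentials.} The terms that first enter $h_s$ at N$^4$LO are of order $\als^5$, $\als^4/m$, $\als^3/m^2$, $\als^2/m^3$, $\als/m^4$ and $1/m^5$. The first two are not completely known, but they are independent of $m_h$ by section 2. The last two are tree-level terms. The $\als^2/m^3$ term is odd in the modulus $k$ of the momentum transfer and comes from one soft loop. Thus, through N$^4$LO, $m_h$ occurs only in the $\als^2/m^2$ and $\als^3/m^2$ potentials.

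{\it 3) Ultrasoft self-energy.} Let $\Delta=h_o-E$. To two loops, Eq.~(32) of Ref.~\cite{Pineda11} reads in our notation
\begin{align}
\Sigma(E)&=\frac83C_Fa\;r^i\Delta^3\Big[\ell+a\big(\beta_0\ell^2+g_1\ell+{\rm const}\big)+Z\Big]r^i,
\label{Sigma}\\
\ell&=\ln\frac{\mu}{2\Delta}+\frac56,\qquad
g_1=\Big(\frac{94}{9}+\frac{4\pi^2}{3}\Big)C_A-\frac{10}{9}n_l,\nn\\
Z&=\frac1{2\epsilon}+a\Big(\frac{g_1}{4\epsilon}-\frac{\beta_0}{4\epsilon^2}\Big).\nn
\end{align}
It starts at N$^3$LO. Further terms of the multipole and $1/m$ expansions are suppressed by two more powers of $\als$, because the terms suppressed by one power vanish by parity. In $\Sigma$ we therefore need only the potentials (\ref{static}).

These facts isolate the logarithms. Replace the factor $(\mu/\Delta)^{2\epsilon}$ of each US loop by $(\mu/\xi\Delta)^{2\epsilon}$, and call the resulting level $E(m_h,\xi)$. The physical level is $E(m,1)$. In $E(\nu,m/\nu)$ the scale attached to every loop, whether hard, soft, potential or US, is of order $\nu=\mu$. Its expansion therefore contains no $\ln\als$, and all logarithms are in
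\begin{equation}
\delta E=E(m,1)-E(\nu,m/\nu)=\delta E^{\rm hard}+\delta E^{\rm US}.
\label{split}
\end{equation}
The two terms arise from changing $m_h$ and $\xi$, respectively. Each starts at N$^3$LO and $\Sigma$ does not depend on $m_h$, so there is no mixed term at N$^4$LO.

The poles $Z$ do not depend on $\xi$, and the poles of $h_s$, Eqs.~(16)--(19) of Ref.~\cite{MST}, do not depend on $m_h$. Both terms in (\ref{split}) are therefore expectation values of finite operators. They are needed only in eigenstates of ${\bf p}^2/m+V_s$, to first order in the one-loop correction. These expectation values converge, as section 5 shows, so we may set $\epsilon=0$. The divergent N$^4$LO terms, such as the second iteration of the Breit--Fermi potential, depend on neither $m_h$ nor $\xi$ and drop out of (\ref{split}).

\section{pNRQCD matching coefficients}

We use the momentum-space operators of Ref.~\cite{MST}, with ${\bf k}={\bf p}'-{\bf p}$ and total spin ${\bf S}$:
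\begin{equation}
O_1=1,\quad O_2={\bf S}^2,\quad O_3=\frac{i\,{\bf S}\cdot({\bf p}\times{\bf k})}{k^2},\quad O_4=-S_{12}(\hat{\bf k}),
\end{equation}
where $S_{12}(\hat{\bf k})=3\,\boldsymbol\sigma_1\cdot\hat{\bf k}\;\boldsymbol\sigma_2\cdot\hat{\bf k}-\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$. The real part of $h_s(m_h=m)-h_s(m_h=\nu)$ is
\begin{align}
\delta h=\frac{C_F\als^2}{m^2}L_n\bigg\{&\sum_{i=1}^4O_i\Big[u_i+\frac{\als}{\pi}\Big(q_iL_n+w_i-z_i\ln\frac k\nu\Big)\Big]\nn\\
&+\frac{\als}{\pi}\beta_0(1-\ln2)(2-{\bf S}^2)\bigg\},
\label{dh}
\end{align}
with
\begin{equation}
u_1=\tfrac{17}{3}C_A+\tfrac23C_F,\quad u_2=-\tfrac73C_A,\quad u_3=-4C_A,\quad u_4=-\tfrac13C_A,
\label{u}
\end{equation}
\begin{align}
q_1&=-\tfrac{193}{18}C_A^2-\tfrac{11}{9}C_AC_F+\tfrac{13}{9}C_An_l-\tfrac29C_Fn_l,
&q_2&=\tfrac{38}{9}C_A^2-\tfrac59C_An_l,\nn\\
q_3&=\tfrac{14}{3}C_A^2-\tfrac23C_An_l,
&q_4&=\tfrac{17}{36}C_A^2-\tfrac1{18}C_An_l,\\[4pt]
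z_1&=-\tfrac23C_A^2-\tfrac89(C_A+C_F)n_l,
&z_2&=-\tfrac19C_A^2+\tfrac49C_An_l,\nn\\
z_3&=-\tfrac{16}{3}C_A^2+\tfrac43C_An_l,
&z_4&=-\tfrac5{18}C_A^2+\tfrac19C_An_l,
\end{align}
\begin{align}
w_1={}&\big(\tfrac{16}{3}-\tfrac{\pi^2}{9}\big)C_A^2+\big(15-\tfrac{13\pi^2}{9}\big)C_AC_F-\pi^2C_F^2\nn\\
&-\tfrac{397}{108}C_An_l+\tfrac{50}{27}C_Fn_l+\tfrac{17}{36}C_An_h,\nn\\
w_2={}&\big(\tfrac{2\pi^2}{9}-\tfrac{128}{27}\big)C_A^2+\big(\tfrac{23}{9}+\tfrac{4\pi^2}{3}\big)C_AC_F+\tfrac{2\pi^2}{3}C_F^2
+\tfrac{41}{27}C_An_l-\tfrac89C_Fn_l,\nn\\
w_3={}&-\tfrac{131}{9}C_A^2-\tfrac{28}{3}C_AC_F+\tfrac{35}{9}C_An_l+\tfrac43C_Fn_l,\nn\\
w_4={}&-\tfrac{149}{108}C_A^2-\tfrac{17}{18}C_AC_F+\tfrac{35}{108}C_An_l+\tfrac19C_Fn_l .
\label{w}
\end{align}

To derive this, we start from the non-annihilation Hamiltonian. Up to terms independent of $m_h$, it is
\begin{equation}
\frac{C_F}{m^2}\sum_iO_i\bigg\{\als^2(k)\,u_i\ln\frac{m_h}{k}
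+\frac{\als^3(k)}{4\pi}\Big[q_i\ln^2\frac{k^2}{m_h^2}+p_i\ln\frac{k^2}{m_h^2}+r_i\ln\frac{m_h^2}{\mu^2}\Big]\bigg\}.
\label{input}
\end{equation}
The $u_i$ are the coefficients of $\ln mr$ in Ref.~\cite{BPSV}, in the present normalization. The two-loop coefficients are those of Eqs.~(44) and (46)--(48) of Ref.~\cite{MST}. They are the $q_i$ above, $r_{3,4}=0$, $p_{3,4}=-2w_{3,4}$ and
\begin{align*}
p_1={}&-\tfrac{304+14\pi^2}{9}C_A^2+\tfrac{146+13\pi^2}{9}C_AC_F-2\pi^2C_F^2
+\tfrac{637}{54}C_An_l-\tfrac{340}{27}C_Fn_l-\tfrac{17}{18}C_An_h,\\
r_1={}&-\tfrac{208+16\pi^2}{9}C_A^2+\tfrac{416-13\pi^2}{9}C_AC_F-4\pi^2C_F^2+\tfrac{40}{9}C_An_l-\tfrac{80}{9}C_Fn_l,\\
p_2={}&\big(\tfrac{256}{27}-\tfrac{4\pi^2}{9}\big)C_A^2-\tfrac{46}{9}C_AC_F-\tfrac{82}{27}C_An_l+\tfrac{16}{9}C_Fn_l,\\
r_2={}&\tfrac{8\pi^2}{3}C_AC_F+\tfrac{4\pi^2}{3}C_F^2 .
\end{align*}
We insert $\als^2(k)=\als^2[1-\beta_0(\als/\pi)\ln(k/\nu)]$ in (\ref{input}) and subtract the value at $m_h=\nu$. This gives the first line of (\ref{dh}), with
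\begin{equation}
w_i=\tfrac12(r_i-p_i),\qquad z_i=2q_i+\beta_0u_i .
\end{equation}
The annihilation Hamiltonian is \cite{SU}
\[
\frac{C_F\als^2(m_h)}{m^2}\Big(1-\ln2+\frac{i\pi}{2}\Big)({\bf S}^2-2)
\]
plus $O(\als^3/m^2)$ constants. Expanding $\als^2(m_h)$ gives the second line of (\ref{dh}).

Since the spectrum depends on these coefficients, we have tested them against independent information.

{\it (a) Mixed logarithms.} The $z_i$ must follow from inserting one-loop NRQCD coefficients into the one-loop soft potentials. For the contact terms, Eq.~(32) of Ref.~\cite{AMP} and Eq.~(3.17) of Ref.~\cite{EMPP} give the $m_h$-dependent coefficient of $\ln k$. In units of $C_F\als^2/m^2$ it is
\[
\tfrac13n_l\,\bar c_1^{\,hl}-\tfrac56C_Ac_F^2+\big({\bf S}^2-\tfrac32\big)\big(\tfrac73C_A-\tfrac23\beta_0\big)c_F^2 .
\]
The coefficients of $(\als/\pi)L_n$ in $c_F^2$ and in the Darwin-type coefficient $\bar c_1^{\,hl}$ are $-C_A$ and $(2C_A+8C_F)/3$ \cite{Manohar}. They reproduce $z_1$ and $z_2$.

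{\it (b) Positronium.} For $C_F=1$ and $C_A=n_l=0$, $w_1$ and $w_2$ shift the $S$ levels by $\frac{m\alpha^6}{8n^3}\big[\frac23s(s+1)-1\big]\ln\frac1\alpha$. The spin average vanishes and the hyperfine splitting is $\frac{m\alpha^6}{6n^3}\ln\frac1\alpha$. These are the known non-annihilation logarithms \cite{CMY}.

{\it (c) The spin--spin coefficient.} Write the potential as $(4\pi C_F/3m^2)D\,{\bf S}^2$. The one-loop constant of $D$, in units of $\als^2/\pi$, is $d_0=\frac{11}{18}C_A-\frac12C_F-\frac5{18}n_l$ \cite{KPSS}. By Eqs.~(3.17)--(3.19) of Ref.~\cite{EMPP}, the coefficient of $(\als^3/\pi^2)\ln(k/\mu)$ in $D$ is
\[
d_1=(C_A+C_F)\big(\tfrac74C_A-\tfrac12\beta_0\big)-\tfrac1{54}\big[(1+9\pi^2)C_A^2-20C_An_l-\tfrac{27}{2}C_Fn_l+10n_l^2\big].
\]
With $\beta_1=\frac{34}{3}C_A^2-\frac{10}{3}C_An_l-2C_Fn_l$, independence of $\mu$ requires
\[
w_2=-\tfrac43\big(\tfrac18\beta_1+\beta_0d_0+d_1\big)+\tfrac{4\pi^2}{3}C_AC_F+\tfrac{2\pi^2}{3}C_F^2 .
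\]
The last two terms come from potential loops. The $C_F^2$ term is that of (b). The $C_AC_F$ term follows from the behaviour $|\psi|^2\propto r^{-C_AC_F\als^2}$ induced by the potential $-C_AC_F\als^2/(2mr^2)$. The $C_A$ terms of the $1/m^3$ potential, Eq.~(3.25) of Ref.~\cite{EMPP}, cancel for equal masses. The result agrees with (\ref{w}) in every colour structure.

{\it (d) The spin-averaged $C_Fn_l$ term.} This term can be computed from light-fermion bubbles in abelian diagrams. Put $b=-n_l\als/(6\pi)$. The Darwin term contributes $\frac83C_F(1+\frac53b)^2$ to the coefficient of $L_n$, with one factor from the cusp anomalous dimension and one from the exchanged gluon. Two-gluon exchange, with an extra power $Q^{-2t}$ of the Euclidean loop momentum, is proportional to
\[
\int_0^\infty\frac{dQ}{Q}\,Q^{-2t}\Big\langle\frac{1+2c^4}{(c^2+Q^2/4m^2)^2}\Big\rangle
=-\frac{m^{-2t}}{t}\Big(1+\frac43t+O(t^2)\Big).
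\]
Here $c=Q_4/Q$ is averaged over the three-sphere, and the integral is defined by continuation in $t$. The dressed couplings are thus evaluated at $Q=me^{-2/3}$, and the one-loop value $-2C_F$ becomes $-2C_F(1+\frac{10}{3}b+\frac83b)$. The terms linear in $b$ add up to $\frac{14}{27}C_Fn_l\,\als/\pi$, in agreement with $w_1+\frac32w_2$.

{\it (e) Poles.} The two multiloop inputs must have opposite US poles. By Eq.~(\ref{sumrule}) below, $r^i\Delta^3r^i$ contains $4U(E-V_s)/m$, which equals $2\{{\bf p}^2,U\}/m^2$ on shell. Equation~(\ref{Sigma}) then predicts for the two-loop ${\bf p}^2/k^2$ coefficient of Ref.~\cite{MST} the poles
\[
-\frac83C_A\Big[\frac{a_1+g_1/2+\beta_0\ln(k^2/\mu^2)}{\epsilon}-\frac{\beta_0}{2\epsilon^2}\Big].
\]
For three colours this is Eq.~(18) of that paper.

The terms of $w_1$ that contain $C_A$ rest on Ref.~\cite{MST} alone.

\section{Heavy quarkonium spectrum}

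Through $O(m\als^6)$, and for $\lQ\ll m\als^2$, the logarithmic part of the level with quantum numbers $n,l,s,j$ is
\begin{equation}
\delta E_{nlsj}=-E_n\frac{\als^3}{\pi}\Big[A\,L_n+\frac{\als}{\pi}\big(B\,L_n^2+C\,L_n\big)\Big],
\label{main}
\end{equation}
where
\begin{align}
A={}&K+\frac{C_F^2}{2n}\sum_iu_iX_i,\qquad\qquad
B=\frac{\beta_0}{4}K+\frac{C_F^2}{2n}\sum_iq_iX_i,
\label{AB}\\
C={}&K\Big[\Big(\frac{109}{18}+\frac{\pi^2}{3}\Big)C_A-\frac{25}{18}n_l+\frac{\beta_0}{2}\Big(\frac56+\ln2-b_{nl}\Big)\Big]+\frac{\beta_0}{2}K'\nn\\
&+\frac{C_F^2}{2n}\sum_i\Big\{\Big[w_i+u_i\Big(\frac34a_1+\frac{\beta_0}{2}P\Big)\Big]X_i-z_iY_i\Big\}\nn\\
&+\frac{C_F^2}{n}\beta_0(1-\ln2)\,\delta_{l0}\delta_{s0}.
\label{C}
\end{align}
To define the remaining symbols, let $S_p(N)=\sum_{k=1}^Nk^{-p}$ and
\begin{gather*}
H=S_1(n+l),\qquad H_l=S_1(2l+1)+S_1(2l),\\
\sigma=n\big[\pi^2/6-S_2(n+l)\big],\qquad P=H+H_l-2-2\sigma .
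\end{gather*}
The US coefficients are
\begin{align}
K={}&\frac{C_A^3}{6}-\frac{2C_AC_F^2}{3n^2}+\frac{4C_AC_F(C_A+4C_F)}{3n(2l+1)}+\frac{4C_F^2(2C_F-C_A)}{3n}\delta_{l0},
\label{K}\\
K'={}&\Big(\frac{C_A^3}{6}-\frac{2C_AC_F^2}{3n^2}\Big)(4H-1)
+\frac{8C_AC_F\big[(C_A+4C_F)(H_l-\sigma)-3C_F\big]}{3n(2l+1)}\nn\\
&+\frac{4C_F^2(2C_F-C_A)}{3n}\big(P\,\delta_{l0}-Y_1\big).
\label{Kp}
\end{align}
The Bethe logarithm, evaluated with Coulomb Hamiltonians and states (subscript 0), is
\begin{equation}
b_{nl}=\frac{\ev{r^i\Delta^3\ln(\Delta/|E_n|)\,r^i}_0}{\ev{r^i\Delta^3r^i}_0}.
\label{bethe}
\end{equation}
For all states $X_1=\delta_{l0}$, $X_2=s(s+1)X_1$ and $Y_2=s(s+1)Y_1$. For $l=0$,
\begin{equation}
Y_1=S_1(n)+\frac{n-1}{2n},\qquad X_3=X_4=Y_3=Y_4=0 .
\label{XY0}
\end{equation}
For $l>0$, with $\rho=1/[2l(l+1)(2l+1)]$,
\begin{gather}
Y_1=-\rho,\qquad X_3=\rho\ev{{\bf L}\cdot{\bf S}},\qquad X_4=3\rho\ev{S_{12}(\hat{\bf r})},\nn\\
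Y_3=(1-\lambda_3)X_3,\qquad Y_4=\big(\tfrac43-\lambda_3\big)X_4,\label{XYl}\\
\lambda_3=H_l-H-1+\frac{2l+1}{2n}-\frac1{2l(l+1)} .\nn
\end{gather}
Here $2\ev{{\bf L}\cdot{\bf S}}=j(j+1)-l(l+1)-s(s+1)$. The tensor average vanishes for $s=0$. For $s=1$ it is $-\frac{2(l+1)}{2l-1}$, $2$, $-\frac{2l}{2l+3}$ for $j=l-1$, $l$, $l+1$.

We derive this in four steps.

{\it 1) Coulomb averages.} These are standard \cite{TY}, and we include a short derivation. With $x=\nu r$ and $N=n-l-1$, the radial probability density is proportional to $x^{2l+2}e^{-x}[L_N^{2l+1}(x)]^2$. Expanding the Laguerre polynomial in the $L_k^c$ gives
\[
I(c)\equiv\int_0^\infty dx\,x^ce^{-x}[L_N^{2l+1}]^2=\sum_{k=0}^N\Big[\frac{(2l+1-c)_{N-k}}{(N-k)!}\Big]^2\frac{\Gamma(k+c+1)}{k!}.
\]
Up to $O(t^2)$, only $k=N$ contributes to $I(2l+1+t)$, which equals $\Gamma(n+l+1+t)/N!$. To the same accuracy $[(1-t)_k/k!]^2=(1-2t)_k/k!$, so Vandermonde's identity gives $I(2l+t)=\Gamma(2l+1+t)(2l+2-t)_N/N!$. Define $\lambda_p=\ev{\lambda/r^p}_0/\ev{1/r^p}_0$. Then
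\begin{equation}
\ev{x^{-1}}_0=\frac1{2n},\quad\ev{x^{-2}}_0=\frac1{2n(2l+1)},\quad\lambda_1=H,\quad\lambda_2=H_l-H .
\label{lam}
\end{equation}

Next we use Kramers' relation,
\[
(c+1)\ev{x^c}_0-2n(2c+1)\ev{x^{c-1}}_0+c\big[(2l+1)^2-c^2\big]\ev{x^{c-2}}_0=0,
\]
at $c=-1+t$. For $l>0$, the orders $t^0$ and $t^1$ give $\ev{1/4\pi r^3}_0=\rho\,\nu^3/8\pi$ and the $\lambda_3$ of (\ref{XYl}). For $l=0$ and $t>0$, it gives
\[
\Big\langle\frac{t(1-t)e^{t\lambda}}{4\pi r^3}\Big\rangle_0=\frac{\nu^3}{8\pi}\Big[1+t\Big(\lambda_2-\frac32+\frac1{2n}\Big)+O(t^2)\Big].
\]

The Fourier transform of $(k/\nu)^{-t}/k^2$ is $e^{t\lambda}/4\pi r$, up to a factor $1+O(t^2)$. Differentiating it shows that $(k/\nu)^{-t}\{O_1,O_3,O_4\}$ transforms into
\[
\frac{e^{t\lambda}}{4\pi r^3}\big\{t(1-t),\ (1-t)\,{\bf L}\cdot{\bf S},\ (1-t)(3-t)S_{12}(\hat{\bf r})\big\}.
\]
Expanding in $t$, we obtain
\begin{equation}
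\ev{O_i}_0=\frac{\nu^3}{8\pi}X_i,\qquad\ev{O_i\ln(k/\nu)}_0=\frac{\nu^3}{8\pi}Y_i,
\label{Oi}
\end{equation}
with the values (\ref{XY0}) and (\ref{XYl}).

{\it 2) One-loop corrections to the averages.} The one-loop part of $V_s$ is $W=-C_F\als(aa_1+\eta\lambda)/r$. Second-order perturbation theory is symmetric in its two insertions. The change of $\ev{O}$ caused by $W$ therefore equals the change of $\ev{W}$ caused by adding $O$ to the Hamiltonian.

For $O=1/r$ and $O=1/r^2$ the perturbed problem is again of Coulomb type, with a shifted strength $\kappa$ or a shifted $l$. By (\ref{lam}), which holds for real $l$,
\[
\ev{W}=-\frac{C_F\als m\kappa}{2n^2}\Big[aa_1+\eta\Big(\ln\frac{n\nu}{m\kappa}+S_1(n+l)\Big)\Big],\qquad n=N+l+1 .
\]
We apply $-\partial_\kappa$ and $\frac{m}{2l+1}\partial_l$ at fixed $N$ and $\nu$, and then set $\kappa=C_F\als$. Together with the energy shift itself, this gives
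\begin{align}
E&=E_n[1+2aa_1+2\eta H],\nn\\
\ev{r^{-1}}&=\ev{r^{-1}}_0[1+aa_1+\eta(H-1)],\label{NLO}\\
\ev{r^{-2}}&=\ev{r^{-2}}_0[1+2aa_1+\eta(2H-1-2\sigma)].\nn
\end{align}

The more singular averages follow from the exact radial force balance,
\[
4\pi|\psi(0)|^2+2l(l+1)\ev{r^{-3}}=m\ev{V_s'} .
\]
Only the first term on the left is present for $l=0$, and only the second for $l>0$. Since $V_s'=C_F\als[1+aa_1+\eta(\lambda-1)]/r^2$, Eqs.~(\ref{lam}) and (\ref{NLO}) yield for all four operators
\begin{equation}
\ev{O_i}=\ev{O_i}_0\,[1+3aa_1+\eta P].
\label{ONLO}
\end{equation}
For $l=0$ this is the known one-loop correction to $|\psi(0)|^2$.

{\it 3) Hard logarithms.} We have $\delta E^{\rm hard}=\ev{\delta h}$. Equation~(\ref{ONLO}) applies to the $u_i$ terms of (\ref{dh}), and Eq.~(\ref{Oi}) to the others. Using
\[
\frac{C_F\als^2}{m^2}\frac{\nu^3}{8\pi}=-E_n\frac{\als^3}{\pi}\frac{C_F^2}{2n},
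\]
we find all the terms of (\ref{AB}) and (\ref{C}) that contain neither $K$ nor $K'$.

One must check that the degenerate Coulomb states with $l=j\pm1$ do not mix at this order. They are split at $O(m\als^3)$ by $W$. An off-diagonal element of order $m\als^4$, combined with one of order $m\als^5L_n$, would therefore contribute to $C$. However, the element of order $m\als^4$ comes from the tensor potential, and the radial integral $\ev{n,l|r^{-3}|n,l+2}$ vanishes \cite{PS}. Mixing thus starts at $O(m\als^7)$.

{\it 4) Ultrasoft logarithms.} At $\xi=m/\nu$ the operator $\ell$ in (\ref{Sigma}) becomes $\ell-L_n=\ln(2|E_n|/\Delta)+5/6$. Taking the difference (\ref{split}), we get
\begin{equation}
\delta E^{\rm US}=\frac83C_Fa\,M\,L_n\Big\{1+a\Big[\beta_0L_n+g_1+2\beta_0\Big(\frac56+\ln2-b_{nl}\Big)\Big]\Big\},
\label{EUS}
\end{equation}
where $M=\ev{r^i\Delta^3r^i}$. The Bethe logarithm is needed only at lowest order, whereas $M$ is needed at one loop.

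Let $h={\bf p}^2/m+V_s$ and $h\psi=E\psi$. Put $\phi^i=\Delta r^i\psi=(Ur^i-2\nabla^i/m)\psi$, so that $M=\ev{\phi^i|h-E+U|\phi^i}$. We use $(h-E)\nabla\psi=-(\nabla V_s)\psi$ and $\ev{f\psi|h-E|f\psi}=\ev{(\nabla f)^2}/m$, and integrate by parts:
\begin{align*}
\ev{\phi^i|h-E|\phi^i}&=\Big\langle\frac{(U+rU')^2+2U^2+4rUV_s'}{m}+\frac{2\nabla^2V_s}{m^2}\Big\rangle,\\
\ev{\phi^i|U|\phi^i}&=\Big\langle r^2U^3+\frac{6U^2+4rUU'+4U(E-V_s)}{m}+\frac{2\nabla^2U}{m^2}\Big\rangle .
\end{align*}
The sum is equivalent to Eq.~(33) of Ref.~\cite{Pineda11}. For the potentials (\ref{static}), which are proportional to $r^{\eta-1}$, it becomes
\begin{equation}
M=\Big\langle r^2U^3+\frac{4EU}{m}+\frac{4(1+\eta)U^2}{m}-\frac{8(1-\eta/2)UV_s}{m}+\frac{2\nabla^2V_o}{m^2}\Big\rangle .
\label{sumrule}
\end{equation}
In momentum space $\nabla^2V_o=2\pi(2C_F-C_A)\als[1+aa_1-\eta\ln(k/\nu)]$.

At lowest order, (\ref{sumrule}) equals $-3E_n\als^2K/2C_F$, with $K$ given by (\ref{K}). By (\ref{lam})--(\ref{ONLO}), each of its terms receives the relative correction $4aa_1$. The relative corrections proportional to $\eta$ in the first four terms are
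\[
4H-1,\qquad4H-1,\qquad2H_l-2\sigma,\qquad2H_l-2\sigma-\tfrac32 .
\]
In the last term $\delta_{l0}$ is replaced by $\delta_{l0}+\eta(P\delta_{l0}-Y_1)$. Hence
\begin{equation}
M=-\frac{3E_n\als^2}{2C_F}\big[K(1+4aa_1)+\eta K'\big],
\end{equation}
with $K'$ given by (\ref{Kp}). We insert this in (\ref{EUS}) and use $a_1+g_1/4=(\frac{109}{18}+\frac{\pi^2}{3})C_A-\frac{25}{18}n_l$. This produces the $K$ and $K'$ terms of (\ref{AB}) and (\ref{C}), and completes the derivation.

Two known results are contained in these formulae. The coefficient $A$ reproduces the $m\als^5\ln\als$ spectrum of Ref.~\cite{BPSV} for all quantum numbers. With $\Delta$ replaced by $U$, the calculation of step 4 reproduces the N$^4$LO logarithms of the static energy \cite{BGSV}.

For $S$ waves, $b_{n0}=2\ln n-2C_F^3L_n^E/(3K)$, where $L_1^E=-81.5379$ and $L_2^E=-37.6710$ are the Bethe logarithms of Ref.~\cite{KP}. With three colours the ground state has
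\[
K=\frac{7225}{162},\qquad K'=\frac{22219}{162}-\frac{3536\pi^2}{243},\qquad P=2-\frac{\pi^2}{3},\qquad b_{10}=2.889 .
\]
The coefficients of the lowest $S$ levels, for $n_h=1$, are
\begin{center}
\begin{tabular}{c|ccc}
state & $A$ & $B$ & $C$\\ \hline
$1\,^1S_0$ & $60.50$ & $32.52-3.845\,n_l$ & $924.6-50.49\,n_l$\\
$1\,^3S_1$ & $48.06$ & $100.08-6.808\,n_l$ & $1004.0-41.49\,n_l$\\
$2\,^1S_0$ & $33.39$ & $24.89-2.445\,n_l$ & $478.1-23.82\,n_l$\\
$2\,^3S_1$ & $27.17$ & $58.67-3.927\,n_l$ & $511.2-19.77\,n_l$
\end{tabular}
\end{center}
The value of $C$ refers to the conventions (\ref{scales}). If $\als(c\nu)$, with a constant $c$, is used throughout, then $C$ becomes $C+\frac52\beta_0A\ln c$.

\section{Conclusions}

We have extended the logarithmic spectrum of Ref.~\cite{BPSV} by one order in $\als$, for every equal-mass quarkonium state. The new result is the complete coefficient of $m\als^6\ln\als$ for $S$ waves, for both the spin average and the hyperfine splitting. At this order it includes the soft contribution missing from Ref.~\cite{AMP}. Its spin-dependent part is consistent with the corrected potentials of Ref.~\cite{EMPP}.

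The ground state matters most in applications, since it is used to determine the top and bottom masses. As an illustration, take the $1\,^3S_1$ level with $m=173$~GeV, $n_l=5$ and $\als=0.14$. The $A$ term of (\ref{main}) is then $106$~MeV, and the $B$ and $C$ terms are $11$~MeV and $78$~MeV. The single logarithm is thus much larger than the double one. These numbers are not an estimate of the full N$^4$LO shift: $L_1$ is only $1.7$, and in the pole scheme the constant term is enhanced by the mass renormalon.

At $O(m\als^6)$ only that constant remains unknown. It requires, among other things, the four-loop static and the three-loop $1/m$ potential. We have not summed the higher terms of the N$^3$LL series; Eq.~(\ref{C}) fixes the $O(m\als^6)$ term that such a sum must reproduce. The method also applies to unequal masses, once the mass logarithms of the corresponding two-loop Hamiltonian are available.

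\begin{thebibliography}{99}
\bibitem{NRQCD} W.E. Caswell and G.P. Lepage, Phys. Lett. B167 (1986) 437; G.T. Bodwin, E. Braaten and G.P. Lepage, Phys. Rev. D51 (1995) 1125.
\bibitem{pNRQCD} A. Pineda and J. Soto, Nucl. Phys. B (Proc. Suppl.) 64 (1998) 428; N. Brambilla, A. Pineda, J. Soto and A. Vairo, Nucl. Phys. B566 (2000) 275.
\bibitem{BPSV} N. Brambilla, A. Pineda, J. Soto and A. Vairo, Phys. Lett. B470 (1999) 215.
\bibitem{KP} B.A. Kniehl and A.A. Penin, Nucl. Phys. B563 (1999) 200, hep-ph/9907489.
\bibitem{KPSS} B.A. Kniehl, A.A. Penin, V.A. Smirnov and M. Steinhauser, Nucl. Phys. B635 (2002) 357, hep-ph/0203166.
\bibitem{N3LO} A.A. Penin and M. Steinhauser, Phys. Lett. B538 (2002) 335; M. Beneke, Y. Kiyo and K. Schuller, Nucl. Phys. B714 (2005) 67; Y. Kiyo and Y. Sumino, arXiv:1408.5590; C. Peset, A. Pineda and M. Stahlhofen, arXiv:1511.08210.
\bibitem{NNLL} A. Pineda, Phys. Rev. D65 (2002) 074007; A.H. Hoang and I.W. Stewart, hep-ph/0209340.
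\bibitem{Pineda11} A. Pineda, arXiv:1101.3269. See also A.H. Hoang and M. Stahlhofen, arXiv:1102.0269.
\bibitem{PPS} C. Peset, A. Pineda and J. Segovia, arXiv:1809.09124.
\bibitem{EMPP} J.M. Escario, A. Maier, C. Peset and A. Pineda, arXiv:2603.08846.
\bibitem{AMP} C. Anzai, D. Moreno and A. Pineda, Phys. Rev. D98 (2018) 114034, arXiv:1810.11031.
\bibitem{HFS} B.A. Kniehl, A.A. Penin, A. Pineda, V.A. Smirnov and M. Steinhauser, Phys. Rev. Lett. 92 (2004) 242001; A.A. Penin, A. Pineda, V.A. Smirnov and M. Steinhauser, Phys. Lett. B593 (2004) 124; Nucl. Phys. B699 (2004) 183.
\bibitem{MST} G. Mishima, Y. Sumino and H. Takaura, Phys. Rev. Lett. 133 (2024) 231903, arXiv:2407.00723. Equation numbers refer to the arXiv version with its supplement.
\bibitem{SU} Y. Sumino and T. Ueda, arXiv:2604.23303, Eqs.~(18)--(21); M. Gerlach, G. Mishima and M. Steinhauser, Phys. Rev. D100 (2019) 054016.
\bibitem{EJ} M. Eidem\"uller and M. Jamin, Phys. Lett. B416 (1998) 415.
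\bibitem{BGSV} N. Brambilla, X. Garcia i Tormo, J. Soto and A. Vairo, Phys. Lett. B647 (2007) 185, hep-ph/0610143.
\bibitem{BS} M. Beneke and V.A. Smirnov, Nucl. Phys. B522 (1998) 321.
\bibitem{Wilson} N. Brambilla, A. Pineda, J. Soto and A. Vairo, Phys. Rev. D63 (2001) 014023; A. Pineda and A. Vairo, Phys. Rev. D63 (2001) 054007.
\bibitem{Manohar} A.V. Manohar, Phys. Rev. D56 (1997) 230; C. Bauer and A.V. Manohar, Phys. Rev. D57 (1998) 337.
\bibitem{CMY} A. Czarnecki, K. Melnikov and A. Yelkhovsky, Phys. Rev. A59 (1999) 4316, and references therein.
\bibitem{TY} S. Titard and F.J. Yndur\'ain, Phys. Rev. D49 (1994) 6007; D51 (1995) 6348.
\bibitem{PS} S. Pasternack and R.M. Sternheimer, J. Math. Phys. 3 (1962) 1280.
\end{thebibliography}

\end{document}
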